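\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\hat{\varphi}}
\newcommand{\hphi}{\hat{\phi}}
\newcommand{\da}{\dagger}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar{\partial}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ZT}{Z_{\mathrm{T}}}
\newcommand{\ZU}{Z_{\mathrm{Uh}}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\mbs}{\mathbf{s}}
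\newcommand{\ul}{\underline}

\begin{document}

\title[Compactness for the Hitchin-Simpson equations]{A short proof of compactness for the Hitchin-Simpson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.~He's compactness theorem for the Hitchin-Simpson equations on closed K\"ahler manifolds. Away from the discriminant locus, the commutator of the Higgs field with its adjoint is exponentially small. We show that this single $\MC^0$ estimate controls all derivatives, by an induction in Coulomb gauge that treats bounded and unbounded sequences together.

We also show that the rate of convergence stated by He in the flat case needs an additional term, and we prove the corrected estimate with a matching lower bound for that term.
\end{abstract}

\section{Introduction}

A sequence of flat complex connections may diverge because its Higgs fields become large. Taubes \cite{Taubes3,Taubes4} described this divergence in rank two on manifolds of dimension three and four, and Mochizuki \cite{Mochizuki} analyzed it in any rank on Riemann surfaces. He \cite{He} proved a compactness theorem in any rank on closed K\"ahler manifolds of any dimension. The purpose of this paper is to simplify its proof.

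Let $(X,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n$ and volume one, and let $(E,H)$ be a Hermitian bundle of rank $m$. We consider a unitary connection $A$ and a Hermitian 1-form $\phi=\vp+\vp^\da$, where $\vp\in\Omega^{1,0}_X(\End(E))$. The equations of Hitchin \cite{Hitchin} and Simpson \cite{Simpson88} are
\begin{equation}\label{eq_HS}
F_A^{0,2}=0,\quad \bpa_A\vp=0,\quad \vp\wedge\vp=0,\quad
\I\Lambda(F_A+[\vp,\vp^\da])=\gamma\,\Id,
\end{equation}
with $\gamma=\frac{2\pi\deg(E)}{(n-1)!\,m}$. Their adiabatic version is
\begin{equation}\label{eq_adiabatic}
F_A^{0,2}=0,\quad d_A\vp=0,\quad \vp\wedge\vp=0,\quad
[\vp,\vp^\da]=0,\quad \I\Lambda F_A=\gamma\,\Id.
\end{equation}
We call $E$ \emph{topologically trivial} if $\deg(E)=0$ and $\ch_2(E)\cdot[\omega]^{n-2}=0$. The second condition is omitted when $n=1$.

The Hitchin morphism $\kappa(\vp)=(p_1(\vp),\dots,p_m(\vp))$ is defined by
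\[
\det(\mu-\vp(v))=\mu^m+p_1(\vp)(v)\mu^{m-1}+\dots+p_m(\vp)(v),\qquad v\in T^{1,0}X.
\]
It takes values in the finite-dimensional space $\MA_X=\bigoplus_{k=1}^m H^0(\Sym^k\Omega_X^{1,0})$. The \emph{discriminant locus} of an element of $\MA_X$ is the analytic set of points $x$ at which the corresponding polynomial has a multiple root for every $v\in T_x^{1,0}X$.

\subsection{Main Result}
We say that a sequence of pairs \emph{converges up to gauge} on an open set $Y$ if its pullbacks converge in $\MC^\infty_{\mathrm{loc}}$ under suitable isometries $E_\infty|_{Y_i}\to E|_{Y_i}$. Here $E_\infty$ is a Hermitian bundle on $Y$, and the open sets $Y_i$ exhaust $Y$.

\begin{theorem}\label{thm_main}
Let $(A_i,\phi_i)$ be solutions to \eqref{eq_HS} on $(E,H)$, and put $r_i=\|\phi_i\|_{L^2(X)}$.
\begin{itemize}
\item[(i)] Suppose $\{r_i\}$ has a bounded subsequence. Then there is a closed set $\ZU$ of Hausdorff codimension at least $4$ such that a subsequence of $(A_i,\phi_i)$ converges up to gauge on $X\setminus\ZU$ to a solution of \eqref{eq_HS}.

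\item[(ii)] Suppose $r_i\to\infty$, and write $\hphi_i=r_i^{-1}\phi_i=\hvp_i+\hvp_i^\da$. Along a subsequence, $\mbs_i=\kappa(\hvp_i)$ converges smoothly to some $\mbs_\infty\neq0$. Assume that the discriminant locus $\ZT$ of $\mbs_\infty$ is not all of $X$; this is automatic if $m=2$ and $\Tr(\vp_i)=0$. Then the following hold along a further subsequence.
\begin{itemize}
\item[(a)] There is a relatively closed set $\ZU\subset X\setminus\ZT$ of Hausdorff codimension at least $4$ such that $(A_i,\hphi_i)$ converges up to gauge on $X\setminus(\ZT\cup\ZU)$ to a pair $(A_\infty,\phi_\infty)$.

\item[(b)] The limit solves \eqref{eq_adiabatic}, so $A_\infty$ is Hermitian-Yang-Mills. Moreover, $\|\phi_\infty\|_{L^2}=1$ and $\kappa(\vp_\infty)=\mbs_\infty$.

\item[(c)] If $E$ is topologically trivial, then $\ZU=\emptyset$. Let $W\subset X\setminus\ZT$ be a compact domain with smooth boundary. There are a constant $d_W>0$ and, for large $i$, solutions $(A_i',\phi_i')$ to \eqref{eq_adiabatic} on $W$, with $A_i'$ flat and $\kappa(\vp_i')=\mbs_i$, such that in suitable gauges and for every $k$,
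\begin{align}
\|(A_i,\hphi_i)-(A_i',\phi_i')\|_{\MC^k(W)}&\le C_k\,e^{-d_Wr_i},\label{eq_model}\\
\|(A_i,\hphi_i)-(A_\infty,\phi_\infty)\|_{\MC^k(W)}&\le C_k\,(e^{-d_Wr_i}+\eta_i).\label{eq_rate}
\end{align}
Here $\eta_i\to0$ is the gauge-invariant quantity \eqref{eq_eta}, which compares the spectral data and finitely many holonomies with their limits. In every gauge, the left side of \eqref{eq_rate} is at least $C^{-1}\eta_i$.
\end{itemize}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{He}, with two necessary corrections.

First, the estimate stated there in (c) is \eqref{eq_rate} without $\eta_i$. In that form it is false, even along subsequences; see Example \ref{ex_slow}. The lower bound in (c) shows that \eqref{eq_rate} recovers the original estimate whenever the latter is true. The exponential decay of $F_{A_i}$ and its derivatives, which is what the argument of \cite{He} addresses, follows from \eqref{eq_model}.

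Second, the condition $\ZT\neq X$ is said there to be automatic in rank two. This requires a restriction on the trace. Section \ref{sec_ranktwo} treats rank two with arbitrary trace.

\subsection{Relation to Earlier Work}
The preliminary estimates in Section \ref{sec_global} are standard; compare \cite{Simpson88,Taubes4,He,Chen}. The pointwise decay in Section \ref{sec_local} follows the method of Simpson \cite{Simpson90} and Mochizuki \cite[Section 2]{Mochizuki}, which was carried to higher dimensions by He \cite{He} and Chen \cite{Chen}. We only shorten its linear algebra. As in \cite{He}, we quote Uhlenbeck's weak compactness theorem.

The simplification lies in the passage from pointwise decay to smooth convergence. The curvature equation contains the large coefficient $r_i^2$, which obstructs the usual bootstrap. In \cite[Sections 5.3 and 5.4]{He}, this is overcome by estimating derivatives of the eigenprojections, introducing an approximate metric, bounding the curvature of each eigenline, constructing controlled holomorphic frames, and running an induction on the diagonal and off-diagonal entries of the Gram matrix.

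We use none of these constructions. Since the Higgs field is holomorphic, it is always controlled to one more derivative than the connection. Interpolating this extra derivative against the exponentially small $\MC^0$ norm of $[\hvp_i,\hvp_i^\da]$ absorbs the factor $r_i^2$. This is Lemma \ref{lem_key}.

Interpolation between smallness and higher bounds is a familiar device, and Parker \cite{Parker} used exponential decay, obtained from concentrating Dirac operators, to prove smooth convergence for related equations in dimensions three and four. On Riemann surfaces, we also refer to \cite{MS} for exponential convergence along certain rays $t\vp$, and to \cite{SS} for Higgs fields with repeated eigenvalues.

\medskip
\noindent\textbf{Conventions.} The positive constants $C,c$ are independent of $i$ and may change between occurrences. We write $L^p_k$ for Sobolev spaces, fix $p>2n$, and use $\Delta=d^*d=-2\I\Lambda\pa\bpa$ on functions. Endomorphisms carry the norm $|s|^2=\Tr(ss^\da)$.

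\section{Global Estimates and the Hitchin Morphism}\label{sec_global}

In this section, we bound the Higgs field and take the limit of the spectral data.

\subsection{Bochner and Energy Identities}
Let $(A,\phi)$ solve \eqref{eq_HS}, and put $r=\|\phi\|_{L^2(X)}$.

\begin{lemma}\label{lem_basic}
The following hold.
\begin{itemize}
\item[(i)] If $s$ is a local holomorphic section of $\End(E)$ with $[\vp,s]=0$, then
\[
\tfrac12\Delta|s|^2+|[\vp^\da,s]|^2\le0.
\]
\item[(ii)] $\sup_X|\vp|\le Cr$ and $\|[\vp,\vp^\da]\|_{L^2}\le Cr$.
\item[(iii)] The quantity $\|F_A+[\vp,\vp^\da]\|_{L^2}^2+2\|\pa_A\vp\|_{L^2}^2$ depends only on $(X,\omega)$ and $E$. It vanishes if $E$ is topologically trivial.
\end{itemize}
\end{lemma}

\begin{proof}
A holomorphic section $s$ of a Hermitian holomorphic bundle with curvature $F$ satisfies
\[
\tfrac12\Delta|s|^2=\langle\I\Lambda F\,s,s\rangle-|\nabla s|^2.
\]
In a unitary coframe, write $\vp=\sum\vp_j\theta^j$, so that $\I\Lambda F_A=\gamma\,\Id-\sum[\vp_j,\vp_j^\da]$. If $s$ commutes with every $\vp_j$, the Jacobi identity gives
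\[
\langle[\I\Lambda F_A,s],s\rangle=-\sum_j\langle[\vp_j,[\vp_j^\da,s]],s\rangle=-|[\vp^\da,s]|^2.
\]
This proves (i).

The $\vp_j$ commute with one another, so the same computation applies to $\vp$ itself. The curvature of $\Omega_X^{1,0}$ adds a bounded term, and we obtain
\[
\tfrac12\Delta|\vp|^2+|[\vp,\vp^\da]|^2\le C|\vp|^2.
\]
The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} gives the first bound in (ii). Integration gives the second.

Part (iii) is Simpson's energy identity \cite[Proposition 3.4]{Simpson88}. For $n=1$ it is immediate from \eqref{eq_HS}. For $n\ge2$, the connection $D=d_A+\phi$ has curvature $F_D=(F_A+[\vp,\vp^\da])+\pa_A\vp+\bpa_A\vp^\da$, and
\[
\Tr(F_D\wedge F_D)\wedge\frac{\omega^{n-2}}{(n-2)!}
=\big(|F_A+[\vp,\vp^\da]|^2+2|\pa_A\vp|^2-m\gamma^2\big)\,\mathrm{vol}.
\]
The integral of the left side is a fixed multiple of $\ch_2(E)\cdot[\omega]^{n-2}$.
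\end{proof}

\subsection{Convergence of the Spectral Data}

\begin{proposition}\label{prop_spectral}
If $r_i\to\infty$, a subsequence of $\mbs_i=\kappa(\hvp_i)$ converges smoothly to some $\mbs_\infty\neq0$. If also $m=2$ and $\Tr(\vp_i)=0$, then $\ZT\neq X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_basic}(ii), $\mbs_i$ is bounded in the finite-dimensional space $\MA_X$, so a subsequence converges. Pointwise we have
\[
|\hvp_i|^2\le C\Big(|[\hvp_i,\hvp_i^\da]|+\sum_k|p_k(\hvp_i)|^{2/k}\Big).
\]
Indeed, both sides are homogeneous of degree two, and the right side vanishes only if each component of $\hvp_i$ is normal and nilpotent, hence zero. The integral of the left side is $\frac12$, while $\|[\hvp_i,\hvp_i^\da]\|_{L^2}\le C/r_i$. Thus $\mbs_\infty\ne0$. In the traceless rank two case, $\ZT$ is the zero set of $\mbs_\infty$.
\end{proof}

\section{Decay Outside of the Discriminant Locus}\label{sec_local}

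In this section, we assume $r_i\to\infty$ and $\mbs_i\to\mbs_\infty$, and prove the one decay estimate that we need.

\begin{proposition}\label{prop_decay}
Every $x\in X\setminus\ZT$ has a neighborhood on which, for large $i$,
\[
\hvp_i=\sum_{a=1}^m\lambda_{i,a}\pi_{i,a}.
\]
Here the $\lambda_{i,a}$ are holomorphic 1-forms, and the $\pi_{i,a}$ are the projections of a holomorphic splitting of $E$ into line bundles. Both are uniformly bounded, and
\begin{equation}\label{eq_decay}
|\pi_{i,a}-\pi_{i,a}^\da|+|[\hvp_i,\hvp_i^\da]|\le Ce^{-cr_i}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a holomorphic vector field $v$ near $x$ such that the polynomial defined by $\mbs_\infty$ has simple roots at $v(x)$. Choose coordinates centered at $x$ whose unit ball is small. For large $i$, the eigenvalues $\mu_1,\dots,\mu_m$ of $M=\hvp_i(v)$ are then holomorphic and uniformly separated on $\{|z|\le1\}$. The eigenprojections of $M$ are
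\begin{equation}\label{eq_lagrange}
\pi_{i,a}=\prod_{b\neq a}\frac{M-\mu_b}{\mu_a-\mu_b}.
\end{equation}
They are holomorphic and of rank one, and they are bounded by Lemma \ref{lem_basic}(ii). They commute with $\hvp_i$ because $\hvp_i\wedge\hvp_i=0$. This gives the decomposition.

Fix $\pi=\pi_{i,a}$ and put $u=|\pi|^2-1$. Since $\pi$ is an idempotent of rank one,
\[
|\pi-\pi^\da|^2=2u,\qquad |[\pi^\da,\pi]|^2=2|\pi|^4-2|\pi|^2\ge2u.
\]
By \eqref{eq_lagrange}, $\pi^\da$ is a polynomial in the bounded endomorphism $M^\da$ with bounded coefficients. The Leibniz rule therefore gives
\[
|[\pi^\da,\pi]|\le C|[M^\da,\pi]|\le Cr_i^{-1}|[\vp_i^\da,\pi]|.
\]
Combining these with Lemma \ref{lem_basic}(i), we find constants $c_0,C_0>0$ with
\[
\Delta u+c_0r_i^2u\le0,\qquad 0\le u\le C_0.
\]

Let $w=C_0e^{\epsilon r_i(|z|^2-1)}$. We have $|\Delta w|\le C(\epsilon r_i+\epsilon^2r_i^2)w\le c_0r_i^2w$ for a small fixed $\epsilon$ and $r_i\ge1$. Since $u\le w$ on $|z|=1$, the maximum principle gives $u\le w$ on the ball. This bounds the first term of \eqref{eq_decay} on $\{|z|\le\frac12\}$. The second term is then bounded using $[\pi_{i,a},\pi_{i,b}^\da]=[\pi_{i,a},\pi_{i,b}^\da-\pi_{i,b}]$.
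\end{proof}

\section{Compactness for Sequences of Solutions}\label{sec_compactness}

In this section, we prove all of Theorem \ref{thm_main} except the estimates in (c).

\subsection{Uhlenbeck Compactness}
We use three classical facts about connections. None of them involves a Higgs field.

\begin{theorem}\label{thm_Uhlenbeck}
Let $A_i$ be smooth unitary connections on $E$ over an open set $Y\subset X$.
\begin{itemize}
\item[(i)] Suppose $F_{A_i}^{0,2}=0$, and suppose $\|F_{A_i}\|_{L^2}$ and $\|\Lambda F_{A_i}\|_{L^\infty}$ are bounded on each compact subset of $Y$. Then, along a subsequence, $F_{A_i}$ is locally bounded in $L^p$ outside a relatively closed set of Hausdorff codimension at least $4$.
\item[(ii)] If $F_{A_i}$ is bounded in $L^p$ near $x$, then on a fixed ball about $x$ there are smooth unitary trivializations in which $d_{A_i}=d+a_i$, with $d^*a_i=0$ and $a_i$ bounded in $L^p_1$.
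\item[(iii)] If every point of $Y$ has a neighborhood with unitary trivializations in which the connection forms are bounded in every $\MC^k$, then a subsequence of $A_i$ converges up to gauge on $Y$.
\end{itemize}
\end{theorem}

Part (i) is the weak compactness theorem \cite[Theorem 5.2]{UY}, in the form stated in \cite[Section 2.2]{Sibley}, applied to an exhaustion of $Y$ with a diagonal subsequence. Part (ii) is the Coulomb gauge theorem \cite{Uhlenbeck}; see also \cite[Theorem B]{Wehrheim}. Part (iii) is the Arzel\`a-Ascoli theorem together with the patching argument of \cite[Section 4.4.2]{DK}, in the version given in \cite[Section 2]{Waldron}.

\subsection{Higher Derivative Estimates}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem_key}
Let $B$ be a coordinate ball and let $t_i\ge1$. Suppose the unitary connections $d+a_i$ and the Higgs fields $t_i\psi_i$ are smooth solutions to \eqref{eq_HS} on $B$, with
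\[
d^*a_i=0,\qquad \|a_i\|_{L^p_1}+\|\psi_i\|_{L^\infty}\le C,\qquad |[\psi_i,\psi_i^\da]|\le Ce^{-ct_i}.
\]
Then $(a_i,\psi_i)$ is bounded in every $\MC^k$ on compact subsets of $B$.
\end{lemma}

\begin{proof}
We drop the index $i$ and put $Q=[\psi,\psi^\da]$. All norms are taken on arbitrary smaller concentric balls. Assume that $a$ is bounded in $L^p_k$ for some $k\ge1$. We show that it is bounded in $L^p_{k+1}$. As $p>2n$, multiplication $L^p_k\times L^p_l\to L^p_l$ is continuous for $0\le l\le k$.

Write $\psi=\sum\psi_jdz^j$. The equations
\begin{equation}\label{eq_holo}
\bpa\psi_j=-[a^{0,1},\psi_j]
\end{equation}
do not contain $t$. By the interior estimate for $\bpa$, a bound for $\psi$ in $L^p_l$ with $l\le k$ gives a bound in $L^p_{l+1}$. Starting from $l=0$, we see that $\psi$ is bounded in $L^p_{k+1}$, and hence so is $Q$. The interpolation inequality \cite[Theorem 5.2]{AF} now yields
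\[
t^2\|Q\|_{L^p_k}\le Ct^2\,\|Q\|_{L^p}^{\frac1{k+1}}\,\|Q\|_{L^p_{k+1}}^{\frac{k}{k+1}}
\le Ct^2e^{-\frac{ct}{k+1}}\le C.
\]

The connection form satisfies
\[
d^*a=0,\qquad (da)^{0,2}=-(a\wedge a)^{0,2},\qquad
\Lambda\,da=-\Lambda(a\wedge a)-t^2\Lambda Q-\I\gamma\,\Id,
\]
and we have just bounded the right sides in $L^p_k$. The operator on the left has injective symbol on skew-Hermitian 1-forms, since the K\"ahler identities identify it with $\bpa\oplus\bpa^*$ acting on $a^{0,1}$. Thus $a$ is bounded in $L^p_{k+1}$. The lemma follows by induction and the Sobolev embedding.
\end{proof}

\subsection{Compactness for Bounded and Unbounded Sequences}

\begin{proof}[Proof of Theorem \ref{thm_main}, apart from the estimates in {\rm(c)}]
In case (i), pass to a subsequence with $r_i$ bounded and put $Y=X$. In case (ii), pass to the subsequence of Proposition \ref{prop_spectral} and put $Y=X\setminus\ZT$. In both cases, let $t_i=\max\{1,r_i\}$ and $\psi_i=t_i^{-1}\vp_i$.

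\medskip
\noindent\textbf{Step 1: Curvature bounds.}
By Lemma \ref{lem_basic}(ii), $\psi_i$ is uniformly bounded. On each compact subset of $Y$ we have
\[
|[\psi_i,\psi_i^\da]|\le Ce^{-ct_i}.
\]
This is trivial in case (i), where $t_i$ is bounded, and it is Proposition \ref{prop_decay} in case (ii). In particular, $[\vp_i,\vp_i^\da]$ is locally bounded on $Y$. By \eqref{eq_HS} and Lemma \ref{lem_basic}(iii), Theorem \ref{thm_Uhlenbeck}(i) applies. It gives a subsequence and a set $\ZU$ outside which $F_{A_i}$ is locally bounded in $L^p$.

If $E$ is topologically trivial, then $F_{A_i}=-[\vp_i,\vp_i^\da]$ is itself locally bounded, and we take $\ZU=\emptyset$.

\medskip
\noindent\textbf{Step 2: Smooth convergence.}
Near any point of $Y\setminus\ZU$, Theorem \ref{thm_Uhlenbeck}(ii) supplies the remaining hypotheses of Lemma \ref{lem_key}. By that lemma and Theorem \ref{thm_Uhlenbeck}(iii), a subsequence of $A_i$ converges up to gauge on $Y\setminus\ZU$. In the resulting gauge, \eqref{eq_holo} bounds $\psi_i$ locally in every $\MC^k$, so a subsequence of $\psi_i$ converges as well. This proves (ii)(a). In case (i) we may also assume that $t_i$ converges. Then $\vp_i$ converges, and \eqref{eq_HS} passes to the limit.

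\medskip
\noindent\textbf{Step 3: The adiabatic equations.}
In case (ii), the first three equations of \eqref{eq_HS} pass to the limit, as does $\kappa(\hvp_i)=\mbs_i$. By \eqref{eq_decay}, $r_i^2[\hvp_i,\hvp_i^\da]\to0$ on $Y$. Hence $[\vp_\infty,\vp_\infty^\da]=0$ and $\I\Lambda F_{A_\infty}=\gamma\,\Id$. Lemma \ref{lem_basic}(iii) gives $\|\pa_{A_i}\hvp_i\|_{L^2}\le C/r_i$, so $d_{A_\infty}\vp_\infty=0$. Finally, $\ZT\cup\ZU$ has measure zero and $\hphi_i$ is bounded, so $\|\phi_\infty\|_{L^2}=1$ by dominated convergence. This proves (ii)(b).
\end{proof}

\subsection{Rank Two with Arbitrary Trace}\label{sec_ranktwo}
Let $m=2$ and $r_i\to\infty$, and let $\beta_i$ be the trace-free part of $\vp_i$. Then $(A_i,\beta_i+\beta_i^\da)$ also solves \eqref{eq_HS}, and
\[
\hvp_i=\tfrac12\Tr(\hvp_i)\,\Id+r_i^{-1}\beta_i.
\]
Along a subsequence, the holomorphic forms $\Tr(\hvp_i)$ and the numbers $r_i^{-1}\|\beta_i\|_{L^2}$ converge.

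If $\|\beta_i\|_{L^2}\to\infty$, we apply Theorem \ref{thm_main}(ii) to the trace-free sequence. This gives (a) and (b) for the original sequence, with $\ZT$ replaced by the proper analytic subset attached to the trace-free one.

If $\|\beta_i\|_{L^2}$ is bounded, Theorem \ref{thm_main}(i) gives (a) with $\ZT$ replaced by $\emptyset$. In this case (b) can fail. On a curve of genus at least two, take a rank two solution with trace-free Higgs field $\beta$ and $[\beta,\beta^\da]\ne0$, as in \cite{Hitchin}. Keep its connection $A$ fixed, and put $\vp_i=\beta+i\,\alpha\,\Id$ for $i=1,2,\dots$, where $\alpha\neq0$ is a holomorphic 1-form. Then $\ZT=X$, and the limit $A$ is not Hermitian-Yang-Mills.

\section{The Rate of Convergence in the Flat Case}\label{sec_rate}

In this section, we prove the estimates in Theorem \ref{thm_main}(ii)(c). We first explain why $\eta_i$ must appear.

\begin{example}\label{ex_slow}
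Let $X=\mathbb{C}/(\mathbb{Z}+\I\,\mathbb{Z})$ with coordinate $z=x+\I y$. Let $E$ be trivial of rank two and $\sigma=\mathrm{diag}(1,-1)$. For real sequences $\delta_i,\epsilon_i\to0$, the pairs
\[
d_{A_i}=d+\I\,\epsilon_i\,\sigma\,dx,\qquad \vp_i=i\,e^{\I\delta_i}\sigma\,dz,\qquad i=1,2,\dots,
\]
solve \eqref{eq_HS}. Here $r_i$ is a constant multiple of $i$, and $\ZT=\emptyset$. If $\delta_i=1/i$, then $|\mbs_i-\mbs_\infty|$ is comparable to $1/r_i$. If $\delta_i=0$ and $\epsilon_i=1/i$, then $\mbs_i$ is constant, but the holonomy of $A_i$ around a horizontal loop has eigenvalues $e^{\pm\I/i}$. These quantities are gauge invariant, so in neither case does any subsequence converge exponentially in $r_i$.
\end{example}

\subsection{The Spectral Cover and the Invariant $\eta_i$}
Assume that $E$ is topologically trivial, and fix $W$. Choose gauges in which $(A_i,\hvp_i)\to(A_\infty,\vp_\infty)$ smoothly near $W$. By Lemma \ref{lem_basic}(iii),
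\begin{equation}\label{eq_flat}
F_{A_i}=-r_i^2[\hvp_i,\hvp_i^\da],\qquad d_{A_i}\hvp_i=0.
\end{equation}
In particular, $A_\infty$ is flat by \eqref{eq_decay}.

Locally $\vp_\infty=\sum\lambda_a\pi_a$ with distinct $\lambda_a$. By \eqref{eq_lagrange}, we may label the eigenvalues of $\hvp_i$ so that $\lambda_{i,a}\to\lambda_a$ and $\pi_{i,a}\to\pi_a$ smoothly. The $\pi_a$ are holomorphic and Hermitian, hence parallel for $A_\infty$.

The $\lambda_a$ are the sheets of an unramified cover $S\to W$. Objects indexed by $a$ are globally defined on $S$, and we take their norms there. A form $b$ on $S$, with local branches $b_a$, defines an $\End(E_\infty)$-valued form on $W$ by
\[
\ul b=\sum_ab_a\pi_a,\qquad\text{and then}\qquad d_{A_\infty}\ul b=\ul{db}.
\]
The $\lambda_a$ and the $\lambda_{i,a}$ are the branches of 1-forms $\lambda$ and $\lambda_i$ on $S$. Simple roots of a polynomial depend holomorphically on its coefficients, so
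\begin{equation}\label{eq_roots}
\|\lambda_i-\lambda\|_{\MC^k}\le C_k|\mbs_i-\mbs_\infty|.
\end{equation}
Also $d\lambda_i=0$. To see this, apply $d_{A_i}$ to $\hvp_i\pi_{i,a}=\lambda_{i,a}\pi_{i,a}$, use \eqref{eq_flat}, and multiply on the left by $\pi_{i,a}$.

Choose loops $\ell_1,\dots,\ell_N$ in $S$ whose classes span $H_1(S;\mathbb{R})$. Suppose $\ell_j$ starts on the sheet $a$ above $x$, and let $P_{i,j}$ be the holonomy of $A_i$ around the projection of $\ell_j$. Put $\tau_{i,j}=\Tr(\pi_{i,a}(x)P_{i,j})$, and define $\tau_{\infty,j}$ in the same way from the limit. We set
\begin{equation}\label{eq_eta}
\eta_i=|\mbs_i-\mbs_\infty|+\sum_{j=1}^N|\tau_{i,j}-\tau_{\infty,j}|.
\end{equation}
This is gauge invariant and tends to zero. Holonomies, simple eigenprojections and characteristic polynomials are locally Lipschitz functions of the pair in $\MC^0(W)$, and the supremum over $W$ is a norm on $\MA_X$. Therefore, in any gauge,
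\[
\eta_i\le C\|(A_i,\hphi_i)-(A_\infty,\phi_\infty)\|_{\MC^0(W)}.
\]
This is the lower bound in (c).

\subsection{Exponential Approximation}
Write $f_i\approx f_i'$ if there is $d>0$ such that $\|f_i-f_i'\|_{\MC^k}\le C_ke^{-dr_i}$ for all $k$. For sequences bounded in every $\MC^k$, it suffices to check this for $k=0$, because $\|f\|_{\MC^k}^2\le C_k\|f\|_{\MC^0}\|f\|_{\MC^{2k}}$. Thus \eqref{eq_decay} and \eqref{eq_flat} give
\[
\pi_{i,a}^\da\approx\pi_{i,a},\qquad F_{A_i}\approx0.
\]

\begin{proof}[Proof of \eqref{eq_model} and \eqref{eq_rate}]\mbox{}

\medskip
\noindent\textbf{Step 1: Aligning the eigenlines.}
The endomorphism $g_i=\sum_a\pi_{i,a}\pi_a$ is defined on all of $W$, tends smoothly to $\Id$, and satisfies $\pi_{i,a}g_i=g_i\pi_a$. Hence
\[
[g_i^\da g_i,\pi_a]=g_i^\da(\pi_{i,a}-\pi_{i,a}^\da)g_i\approx0.
\]
By the binomial series, $q_i=(g_i^\da g_i)^{1/2}$ also satisfies $[q_i,\pi_a]\approx0$. The unitary gauge transformation $g_iq_i^{-1}$ tends smoothly to $\Id$ and replaces $\pi_{i,a}$ by $q_i\pi_aq_i^{-1}$. After applying it, we have
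\[
\pi_{i,a}\approx\pi_a,\qquad \hvp_i\approx\ul{\lambda_i}.
\]

Write $A_i=A_\infty+\alpha_i$. Then $0=\bpa_{A_i}\pi_{i,a}\approx[\alpha_i^{0,1},\pi_a]$, and taking adjoints gives $[\alpha_i,\pi_a]\approx0$. It follows that $\alpha_i\approx\ul{b_i}$, where $b_i\to0$ is the imaginary 1-form on $S$ with branches $\Tr(\alpha_i\pi_a)$. Since $\ul{db_i}\approx F_{A_i}$, we have $db_i\approx0$.

\medskip
\noindent\textbf{Step 2: The abelian gauge.}
We use the Hodge decomposition with absolute boundary conditions on the compact manifold $S$ \cite[Chapter 2]{Schwarz}. It writes any smooth 1-form as $b=df+h+b'$, where $h$ lies in a finite-dimensional space of closed forms representing $H^1(S)$, and
\[
\|f\|_{L^2_{k+1}}+|h|\le C_k\|b\|_{L^2_k},\qquad
\|b'\|_{L^2_{k+1}}\le C_k\|db\|_{L^2_k}.
\]
Thus $b_i\approx df_i+h_i$, with $f_i$ and $h_i$ imaginary and tending smoothly to zero. After the unitary gauge transformation $\exp(-\ul{f_i})$, we obtain
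\[
(A_i,\hvp_i)\approx(A_i',\vp_i'):=(A_\infty+\ul{h_i},\ \ul{\lambda_i}).
\]
As $h_i$ and $\lambda_i$ are closed and the $\pi_a$ are parallel orthogonal projections, $A_i'$ is flat and the pair $(A_i',\vp_i')$ solves \eqref{eq_adiabatic}. Its spectral data are $\mbs_i$. This proves \eqref{eq_model}.

\medskip
\noindent\textbf{Step 3: Comparison with the limit.}
The holonomy of $A_\infty$ around the projection of $\ell_j$ preserves the chosen eigenline, so $|\tau_{\infty,j}|=1$. By Step 2,
\[
\tau_{i,j}=\tau_{\infty,j}\exp\Big(-\int_{\ell_j}h_i\Big)+O(e^{-dr_i}).
\]
Since $h_i\to0$, and $h_i$ lies in a finite-dimensional space on which the periods define a norm,
\[
\|h_i\|_{\MC^k}\le C_k\sum_j\Big|\int_{\ell_j}h_i\Big|\le C_k(\eta_i+e^{-dr_i}).
\]
Together with \eqref{eq_roots} and \eqref{eq_model}, this gives \eqref{eq_rate} and completes the proof of Theorem \ref{thm_main}.
\end{proof}

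\end{document}
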